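\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kb}[1]{\mathcal{K}^b(\mathrm{proj}\,#1)}
\newcommand{\orb}{\Gamma/\langle\nu\rangle}

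\begin{document}

\title[Derived classification of self-injective special biserial algebras]{Derived equivalence classification of self-injective special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-injective special biserial algebras include Brauer graph algebras, self-injective Nakayama algebras and, more generally, biserial fractional Brauer graph algebras. In this paper, we classify all of them up to derived equivalence, over an algebraically closed field of any characteristic. Apart from two small families, whose members are derived equivalent only when isomorphic, a complete invariant is a surface equipped with a line field, a cyclic branched cover and a rank one local system. We then make this invariant explicit. For biserial fractional Brauer graph algebras it becomes a finite list of numbers, one of which is new: a greatest common divisor in genus one, and an Arf invariant in higher genus. As a consequence, we disprove Xing's conjecture on complete derived invariants for these algebras and determine exactly when its conclusion holds.
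\end{abstract}

\maketitle

\section{Introduction}

The classification of self-injective algebras up to derived equivalence began with Rickard's work on Brauer tree algebras \cite{Ric2}. Asashiba extended it to all representation-finite self-injective algebras \cite{Asa}, and Bocian, Holm and Skowro\'nski treated weakly symmetric algebras of Euclidean type \cite{BHS}. Beyond the domestic case, a basic class of tame algebras is formed by the special biserial algebras. The symmetric ones are the Brauer graph algebras (abbr.\ BGAs) \cite{Sch}. Their derived invariants were found by Antipov and by Antipov and Zvonareva \cite{An,AZ}, and Opper and Zvonareva proved that these invariants are complete \cite{OZ}.

Two further ingredients appear when symmetry is dropped. The first is the Nakayama permutation. Li and Liu \cite{LL,LL3} encode it by a degree function $d$ on a ribbon graph $\Gamma$. Following \cite{X1}, we call the resulting algebras \emph{biserial fractional Brauer graph algebras} (abbr.\ biserial FBGAs). The second is a family $q$ of scalars in the commutativity relations. Every self-injective special biserial algebra is of the form $A(\Gamma,d,q)$ (Proposition~\ref{prop:existence}), and the biserial FBGAs are those with $q=1$.

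Derived equivalences between biserial FBGAs have been studied by Xing. Two-term tilting complexes and Kauer moves are described in \cite{X1}, and first invariants are obtained in \cite{X2}. For \emph{admissible} biserial FBGAs, \cite[Theorem~1.2]{X3} shows that equivalent geometric data give derived equivalent algebras, and \cite[Proposition~1.3]{X3} lists four combinatorial conditions that are necessary for derived equivalence. Xing conjectured that the four conditions are also sufficient \cite[Conjecture~1.4]{X3}. He proved this when the reduced graph has genus zero, and when it is non-bipartite of genus at least two \cite[Theorem~1.5]{X3}. The following example shows that the derived category retains more information.

\begin{example}\label{exa:intro}
Let $\tau$ be a cyclic permutation of $\Z/6$ with $\tau^3(i)=i+3$. Consider the quiver with vertex set $\Z/6$ and arrows
\[
\alpha_i\colon i\to i+1,\qquad \beta_i\colon i\to\tau(i),
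\]
and let $B_\tau$ be the algebra obtained by imposing $\alpha\beta=\beta\alpha=0$ and $\alpha^3=\beta^3$ at every vertex. This is an admissible biserial FBGA, whose ribbon graph has six edges and two vertices of degree $3$. Take
\[
\tau_0=(0\;1\;2\;3\;4\;5),\qquad \tau_1=(0\;4\;2\;3\;1\;5).
\]
In both cases the reduced graph has three edges and lies on a torus with a single face, and the two algebras satisfy Xing's four conditions. However, the two double covers of the torus are placed differently with respect to its line field, and $B_{\tau_0}$ and $B_{\tau_1}$ are not derived equivalent; see Example~\ref{exa:family}.
\end{example}

To state the classification, let $\nu$ be the Nakayama automorphism of $(\Gamma,d)$ and let $r$ be its order. The graph of orbits $\orb$ lies on a closed oriented surface $S$ of genus $g$, and it may have orbifold edges. Each of its vertices has an integer multiplicity $m(v)$. Each of its faces has a \emph{type}
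\[
(\ell(f),c(f),q(f))\in\Z\times\Z/r\times k^\times,
\]
consisting of the perimeter, the monodromy of the cover $\Gamma\to\orb$, and the product of the scalars along the face. A closed curve on $S$ has a similar triple, whose first entry is a winding number. The surface together with these data is the \emph{surface model} (Definition~\ref{def:model}). The triples of curves, taken modulo the contributions of the vertices, orbifold edges and faces, define an explicit linear or quadratic function $\Theta$ on $H_1(S;\Z)$ (Subsection~\ref{subsec:Theta}).

We call a self-injective special biserial algebra $A$ \emph{exceptional} if $\rad^2A=0$, or if $\rad^3A=0$ and its quiver has two parallel arrows.

\begin{theorem}[see Theorems~\ref{thm:geometric} and~\ref{thm:general}]\label{thm:intro1}
Let $A=A(\Gamma,d,q)$ and $A'=A(\Gamma',d',q')$. If $A$ is exceptional, then $A$ and $A'$ are derived equivalent if and only if they are isomorphic. Otherwise, the following statements are equivalent:
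\begin{enumerate}[(a)]
\item $A$ and $A'$ are derived equivalent;
\item their surface models are isomorphic;
\item they have the same order $r$, the same number of orbifold edges, the same multisets of multiplicities and of face types, and the functions $\Theta$ and $\Theta'$ lie in the same orbit of $\mathrm{Sp}_{2g}(\Z)$.
\end{enumerate}
\end{theorem}

For biserial FBGAs the orbits can be listed. The multiplicities and face types determine a divisor $N$ of $2r$, and every closed curve has a corrected winding number $\widetilde w\in\Z/N$ (Subsection~\ref{subsec:FBGA}). For simple closed curves $a_1,b_1,\dots,a_g,b_g$ representing a symplectic basis, put
\begin{equation}\label{eq:a}
\mathfrak a=\begin{cases}
\gcd\bigl(N,\widetilde w(a_1),\widetilde w(b_1)\bigr)&\text{if }g=1,\\[1mm]
\displaystyle\sum_{i=1}^g\Bigl(\frac{\widetilde w(a_i)}2+1\Bigr)\Bigl(\frac{\widetilde w(b_i)}2+1\Bigr)\bmod 2
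&\text{if $g\ge2$, $4\mid N$, $\Gamma$ bipartite},\\[1mm]
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[see Theorem~\ref{thm:FBGA}]\label{thm:intro2}
Two non-exceptional biserial FBGAs, admissible or not, are derived equivalent if and only if the following conditions hold:
\begin{enumerate}
\item they have the same order $r$, the same number of orbifold edges and the same multiset of multiplicities;
\item they have the same multiset of pairs $(\ell(f),c(f))$;
\item their ribbon graphs are both bipartite or both non-bipartite;
\item they have the same invariant $\mathfrak a$.
\end{enumerate}
\end{theorem}

For $r=1$ this is the theorem of Opper and Zvonareva. In the admissible case, (1)--(3) are Xing's four conditions. They are not sufficient, and Corollary~\ref{cor:count} gives the exact number of derived equivalence classes that share them. In the non-admissible case (1) and (2) already suffice. The scalars produce a phenomenon that does not occur for BGAs: one derived equivalence class can contain infinitely many non-isomorphic algebras with the same quiver (Example~\ref{exa:parameters}).

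The main step is the implication from (a) to (b) in Theorem~\ref{thm:intro1}. We write $A$ as the quotient of a complete gentle algebra $\Lambda$ by a regular normal element, and lift tilting complexes to $\Lambda$, where they become systems of arcs. Lifting of tilting complexes goes back to Rickard \cite{Ric3}. Lifting to these orders is due to Eisele \cite{Ei} and Gnedin \cite{Gn1,Gn2}, in the setting of twisted BGAs. Here the element is not central, and we need an additional argument (Lemma~\ref{lem:stable}) to show that the obstructions vanish. The passage from tilting complexes to arcs follows the approach to gentle algebras in \cite{OPS,APS,Op}. The line field is that of \cite{OZ}, and the idea of adding the monodromy of the cover is from \cite{X3}. The study of orbits in Section~\ref{sec:invariants} adapts the classification of framings, higher spin structures and line fields in \cite{Ka,RW,LP}.

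\medskip
\textbf{Outline.}\; In Section~\ref{sec:algebras}, we present self-injective special biserial algebras by graphs and show that the presentation is essentially unique. In Section~\ref{sec:surfaces}, we define surface models and compare them by means of spines. In Section~\ref{sec:tilting}, we prove that the surface model is a complete derived invariant. In Section~\ref{sec:invariants}, we derive the explicit classification and give applications. The appendix contains a computation of morphisms that is used in Section~\ref{sec:tilting}.

\section*{Notation and Conventions}

The field $k$ is algebraically closed, of arbitrary characteristic. Except for the complete gentle algebras of Section~\ref{sec:tilting}, all algebras are finite-dimensional, basic, connected and different from $k$. Paths are written from left to right. We use left modules and also compose morphisms from left to right, so that $\Hom_A(Ae,Af)=eAf$.

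An algebra $kQ/I$ with $I$ admissible is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and if each arrow $\alpha$ admits at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.

A complex $T\in\Kb A$ is \emph{tilting} if $\Hom(T,T[i])=0$ for $i\neq0$ and $T$ generates $\Kb A$ as a thick subcategory. By \cite{Ric1}, the algebras derived equivalent to $A$ are the endomorphism algebras of its basic tilting complexes. We write $\Hom^\bullet(X,Y)$ for the complex of graded maps and $\Hom^*(X,Y)$ for its total cohomology. Homology has integer coefficients unless we say otherwise.

\section{Self-injective special biserial algebras}\label{sec:algebras}

\subsection{Biserial fractional Brauer graphs with parameters}

A \emph{ribbon graph} $\Gamma$ is a finite set $H$ of half-edges with a permutation $\rho$ and a fixed-point-free involution $\iota$ that together act transitively. The $\rho$-orbits form the set $V$ of vertices, and the $\iota$-orbits form the set $E$ of edges. We write $s(h)$ for the vertex of $h$, $\bar h$ for its edge, and $\val(v)$ for the number of half-edges at $v$.

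\begin{definition}\textnormal{(cf.\ \cite{LL3} and \cite[Section~2]{X1})}
Let $d\colon V\to\Z_{>0}$, and put $d(h)=d(s(h))$ and $\nu(h)=\rho^{d(h)}(h)$. The pair $(\Gamma,d)$ is a \emph{biserial fractional Brauer graph} (abbr.\ biserial FBG) if $\nu$ commutes with $\iota$. A \emph{parameter} is a map $q\colon H\to k^\times$ with $q_{\iota h}=q_h^{-1}$. We call $(\Gamma,d,q)$ a \emph{triple}.
\end{definition}

Since $\nu$ commutes with $\rho$ and $\iota$, all its orbits on $H$ have the same cardinality $r$. Hence $\gcd(d(v),\val(v))=\val(v)/r$, and
\[
m(v):=\frac{r\,d(v)}{\val(v)}
\]
is an integer prime to $r$. We call it the \emph{multiplicity} of $v$; it is $r$ times the fractional multiplicity of \cite{X1}. A vertex, or a half-edge at it, is \emph{truncated} if its degree is $1$.

Let $[h]$ be the $\nu$-orbit of $h$. These orbits are the half-edges of the \emph{graph of orbits} $\orb$, which has the same vertices as $\Gamma$. An orbit with $[\iota h]=[h]$ is an \emph{orbifold edge}. If such an orbit exists, then $r$ is even and $\iota=\nu^{r/2}$ on it. We denote the set of orbifold edges by $O$, and call $(\Gamma,d)$ \emph{admissible} if $O=\varnothing$. For a function $\mu\colon H\to k^\times$ we put $\mu_{[h]}=\prod_{j=0}^{r-1}\mu_{\nu^jh}$.

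A \emph{face} $f$ of $\orb$ is an orbit of $\rho^{-1}\iota$ on $H/\langle\nu\rangle$. Its \emph{type} $(\ell(f),c(f),q(f))\in\Z\times\Z/r\times k^\times$ is defined by
\[
\ell(f)=|f|,\qquad (\rho^{-1}\iota)^{\ell(f)}(h)=\nu^{c(f)}(h)\ \text{ for }[h]\in f,\qquad q(f)=\prod_{[h]\in f}q_{[h]}.
\]
Up to the direction in which faces are traversed, $c(f)$ is the weight used in \cite{X3}.

Let $Q_\Gamma$ be the quiver with vertex set $E$ and arrows $\alpha_h\colon\bar h\to\overline{\rho h}$ for $h\in H$. Put
\[
p_{h,n}=\alpha_h\alpha_{\rho h}\cdots\alpha_{\rho^{n-1}h}\quad(n\ge1),\qquad p_h=p_{h,d(h)}.
\]

\begin{definition}
The algebra $A(\Gamma,d,q)$ is the quotient of $kQ_\Gamma$ by the relations
\[
\alpha_h\alpha_{\iota\rho h}=0,\qquad p_h=q_h\,p_{\iota h}\qquad(h\in H).
\]
The algebras $A(\Gamma,d,1)$ are the \emph{biserial FBGAs}.
\end{definition}

The relations imply $p_{h,n}=0$ for $n>d(h)$. A basis of $A=A(\Gamma,d,q)$ consists of the idempotents $e_{\bar h}$, the paths $p_{h,n}$ with $n<d(h)$, and one path $p_h$ for each edge. These last paths span the socle. Removing the redundant arrows at truncated vertices shows that $A$ is special biserial.

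Choose $\lambda\colon H\to k^\times$ with $\lambda_h=q_h\lambda_{\iota h}$. Let $\tr$ be the linear form with $\tr(p_h)=\lambda_h$ that vanishes on the other basis elements. It is nonzero on every minimal one-sided ideal, so $A$ is self-injective. We have $\tr(ab)=\tr(b\,\nu_A(a))$ for the Nakayama automorphism
\begin{equation}\label{eq:nakayama}
\nu_A(e_{\bar h})=e_{\overline{\nu h}},\qquad \nu_A(\alpha_h)=\frac{\lambda_h}{\lambda_{\rho h}}\,\alpha_{\nu h}.
\end{equation}

\subsection{Change of parameters}

\begin{definition}
Two parameters $q,q'$ on $(\Gamma,d)$ are \emph{cohomologous} if there is $t\colon V\to k^\times$ with $q'_{[h]}/q_{[h]}=t_{s(h)}/t_{s(\iota h)}$ for all $h$. Two triples are \emph{equivalent} if there is an isomorphism of ribbon graphs that preserves the degrees and makes the parameters cohomologous.
\end{definition}

\begin{lemma}\label{lem:rescale}
Let $G$ be an abelian group and $\beta\colon H\to G$. Suppose that there are elements $g_v\in G$ with $\sum_{j=0}^{r-1}\beta_{\nu^jh}=m(v)g_v$ whenever $s(h)=v$. Then there is $b\colon H\to G$ with $\beta_h=\sum_{i=0}^{d(h)-1}b_{\rho^ih}$ for all $h$.
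\end{lemma}

\begin{proof}
Choose $b^0$ whose sum over the half-edges at $v$ is $g_v$, and define $\beta^0$ from $b^0$ by the formula in the statement. Since $r\,d(v)=m(v)\val(v)$, the function $\beta-\beta^0$ has sum zero on each $\nu$-orbit. Thus $\beta_h-\beta^0_h=t_{\nu h}-t_h$ for some $t\colon H\to G$. Take $b_h=b^0_h+t_{\rho h}-t_h$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Equivalent triples define isomorphic algebras.
\end{lemma}

\begin{proof}
Let $q,q'$ be cohomologous by means of $t$, and choose $\mu\colon H\to k^\times$ with $\mu_h/\mu_{\iota h}=q'_h/q_h$. Then $\mu_{[h]}/t_{s(h)}$ depends only on the $\nu$-orbit of the edge $\bar h$. We multiply $\mu$ by a suitable scalar on both halves of one edge in each orbit, taking a square root in the case of an orbifold edge, so that $\mu_{[h]}=t_{s(h)}$. As $k^\times$ is divisible, Lemma~\ref{lem:rescale} gives a rescaling of the arrows that multiplies each $p_h$ by $\mu_h$. It takes the relations for $q'$ to those for $q$.
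\end{proof}

\subsection{Existence and uniqueness of presentations}

The next result is the analogue of the description of symmetric special biserial algebras in \cite{Sch}. We include a proof for completeness.

\begin{proposition}\label{prop:existence}
Every self-injective special biserial algebra is isomorphic to $A(\Gamma,d,q)$ for some triple.
\end{proposition}

\begin{proof}
Let $A=kQ/I$. Its left and right socles coincide, and $e_i\soc A$ and $(\soc A)e_i$ are one-dimensional. Each arrow $\alpha$ extends uniquely on the right to a nonzero path $p_\alpha\in\soc A$. Let $d(\alpha)$ be its length.

Suppose that an arrow $\alpha\colon i\to j$ lies in the socle. Since $I$ is admissible, $\alpha$ is the only arrow starting at $i$ and the only arrow ending at $j$. Hence all arrows ending at $i$ or starting at $j$ also lie in the socle. By connectedness, $Q$ is an oriented cycle, say of length $n$, and $\rad^2A=0$. We take $H=\Z/n\times\Z/2$, with $\rho$ and $\iota$ the translations by $(1,0)$ and $(0,1)$, and $d=q=1$.

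Otherwise each arrow $\alpha$ has a unique successor $\rho\alpha$ with $\alpha\cdot\rho\alpha\ne0$. The map $\rho$ is injective, hence a permutation. Deleting the first arrow of $p_\alpha$ leaves a path outside the socle, so $d(\rho\alpha)\ge d(\alpha)$. Thus $d$ is constant on $\rho$-orbits. Let $\nu$ be the permutation of the vertices such that $e_i\soc A\subseteq Ae_{\nu i}$. The permutation $\alpha\mapsto\rho^{d(\alpha)}\alpha$ sends arrows starting at $i$ to arrows starting at $\nu i$. Therefore $\nu$ preserves the number of outgoing arrows.

Let $H$ consist of the arrows of $Q$, together with a new element $h_i$ for each vertex $i$ that has just one outgoing arrow. Put $\rho h_i=h_{\nu i}$ and $d(h_i)=1$. Two elements of $H$ now start at each vertex, and we let $\iota$ exchange them. This is a biserial FBG. Send each arrow to itself, and send $\alpha_{h_i}$ to $p_\alpha$, where $\alpha$ is the arrow starting at $i$. For a suitable $q$, this defines a surjection $A(\Gamma,d,q)\to A$. It kills no $p_h$, so it is injective.
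\end{proof}

\begin{lemma}\label{lem:exceptional}
For $A=A(\Gamma,d,q)$, the following are equivalent:
\begin{enumerate}
\item $A$ is exceptional;
\item $\rho\iota=\iota\rho$, and $d$ is constant with value $1$ or $2$;
\item some half-edge $h$ satisfies $\rho\iota h=\iota\rho h$ and $d(h)=d(\iota h)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Loewy length of $A$ is $1+\max d$. The arrows $\alpha_h$ and $\alpha_{\iota h}$ are parallel exactly when $\rho\iota h=\iota\rho h$, and this is automatic if $d(h)=d(\iota h)=1$. So (2) implies (1), and (1) implies (3). If $h$ is as in (3), then so is $\iota h$. So is $\rho h$: for degree $1$ we have $\rho h=\nu h$, and for degree $2$ we have $\rho\iota(\rho h)=\rho^2\iota h=\iota\nu h=\iota\rho(\rho h)$. By transitivity, (3) implies (2).
\end{proof}

An exceptional algebra can arise from inequivalent triples. The standard example is $k[x,y]/(x^2,y^2)\cong k[x,y]/(xy,x^2-y^2)$ in characteristic different from $2$. No other algebras behave in this way. For the graphs of BGAs and of admissible biserial FBGAs, compare \cite[Lemma~3.1]{AZ} and \cite[Section~2]{X2}.

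\begin{proposition}\label{prop:uniqueness}
If $A=A(\Gamma,d,q)$ is not exceptional and is isomorphic to $A'=A(\Gamma',d',q')$, then the two triples are equivalent.
\end{proposition}

\begin{proof}
After composing with an inner automorphism, we have an isomorphism $\varphi\colon A'\to A$ that matches the vertex idempotents, and we use it to identify $E'$ with $E$. By Lemma~\ref{lem:exceptional}, each edge has at most one truncated half-edge, and no two arrows at vertices of degree $2$ are parallel.

The algebra $A/\soc A$ is monomial, hence graded by its radical filtration. Its degree one part $W$ has basis $\{\alpha_h\mid d(h)\ge2\}$. In this algebra, $\alpha_h\alpha_{h'}\ne0$ if and only if $h'=\rho h$ and $d(h)\ge3$, and these products are linearly independent. So for $x\in W$, the dimension of $xW$ is the number of arrows $\alpha_h$ with $d(h)\ge3$ that occur in $x$. Let $W_2=\{x\mid xW=0\}$, which is spanned by the $\alpha_h$ with $d(h)=2$. It follows that there is a bijection $\psi$ between the non-truncated half-edges of $\Gamma'$ and $\Gamma$ such that, in $W$,
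\[
\varphi(\alpha'_h)\in k^\times\alpha_{\psi h}+W_2\ \text{ if }d'(h)\ge3,\qquad
\varphi(\alpha'_h)\in k^\times\alpha_{\psi h}\ \text{ if }d'(h)=2.
\]
The arrows $\alpha'_h$ and $\alpha_{\psi h}$ have the same source and the same target. Moreover $\psi$ preserves degrees, since $d(h)-1$ is the largest $n$ with $\alpha_hW^{n-1}\neq0$.

If $d'(h)\ge3$, then $\alpha'_h\alpha'_{\rho'h}\ne0$ gives $\psi\rho'h=\rho\psi h$. The permutation of $E$ induced by $\nu$ is the Nakayama permutation, so it is the same for both triples. Hence, if $d'(h)=2$, the arrows $\alpha_{\psi\rho'h}$ and $\alpha_{\rho\psi h}$ are parallel, and therefore equal. We extend $\psi$ to the truncated half-edges in the unique way that preserves edges. As $\rho=\nu$ on these half-edges, $\psi$ is an isomorphism $(\Gamma',d')\cong(\Gamma,d)$. We use it as an identification.

Nakayama automorphisms are unique up to inner automorphisms. So $\varphi$ intertwines $\nu_{A'}^r$ and $\nu_A^r$ up to an inner automorphism that fixes the vertex idempotents. Such an inner automorphism multiplies $\alpha_h\in W$ by $z_{\bar h}/z_{\overline{\rho h}}$, for some $z\colon E\to k^\times$. By \eqref{eq:nakayama},
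\[
\frac{\lambda'_{[h]}}{\lambda'_{[\rho h]}}=\frac{z_{\bar h}}{z_{\overline{\rho h}}}\cdot\frac{\lambda_{[h]}}{\lambda_{[\rho h]}}\qquad\text{whenever }d(h)\ge2.
\]
Thus $\lambda'_{[h]}/(z_{\bar h}\lambda_{[h]})$ has a constant value $t_v$ on the half-edges at a non-truncated vertex $v$. Since $q_{[h]}=\lambda_{[h]}/\lambda_{[\iota h]}$, we get $q'_{[h]}/q_{[h]}=t_{s(h)}/t_{s(\iota h)}$ if neither end of $\bar h$ is truncated. A truncated vertex is a leaf of $\orb$ with a non-truncated neighbour, so we can choose $t$ there to satisfy the remaining equations.
\end{proof}

\section{Surface models}\label{sec:surfaces}

\subsection{The surface and its line field}\label{subsec:surface}

Fix a triple $(\Gamma,d,q)$. Embed $\Gamma$ in a closed oriented surface $\Sigma$ so that $\rho$ is the counterclockwise order and the complement of $\Gamma$ consists of discs. Let $F$ consist of one point in each disc, and put $\Sigma^\circ=\Sigma\setminus(V\cup F)$. Joining each point of $F$ to the corners of its disc cuts $\Sigma^\circ$ into quadrilaterals, each having one edge of $\Gamma$ as a diagonal. We make them regular ideal hyperbolic squares, glued with the midpoints of their sides matched. Then $\Sigma^\circ$ is a complete hyperbolic surface of finite area, the edges are geodesics, and $\nu$ acts as an isometry of order $r$. It rotates a neighbourhood of $v\in V$ through the angle $2\pi m(v)/r$.

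Foliate each square by curves joining its two corners in $V$, with the edge as one leaf. This gives a $\nu$-invariant line field $\eta$ on $\Sigma^\circ$, radial near $V$ (cf.\ \cite{OZ}). Let $\gamma$ be an oriented immersed curve that is either closed or runs radially into $V$ at both ends. Its \emph{winding number} $w(\gamma)\in\Z$ is the counterclockwise rotation of $\dot\gamma$ relative to $\eta$, divided by $\pi$. For a compact subsurface $R$, with its boundary oriented so that $R$ lies on the left, the Poincar\'e--Hopf formula reads
\begin{equation}\label{eq:PH}
\sum_{\gamma\subseteq\partial R}w(\gamma)=2\chi(R).
\end{equation}

An \emph{arc} is a geodesic of $\Sigma^\circ$ with both ends in $V$. A \emph{walk} is a sequence
\[
\gamma=(h_1,n_1,h_2,\dots,n_{l-1},h_l),\qquad l\ge1,\quad n_i\in\Z\setminus\{0\},\quad h_{i+1}=\rho^{n_i}\iota h_i.
\]
It describes the curve that follows the edges $\bar h_i$ and turns $n_i$ steps around each intermediate vertex. Straightening this curve identifies walks with oriented arcs. A counterclockwise passage around a vertex contributes $-1$ to the winding number, and a clockwise passage contributes $+1$. The curve and the arc lift to embedded curves with the same ends in the universal cover, so both have winding number
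\begin{equation}\label{eq:winding}
w(\gamma)=-\sum_i\sgn(n_i).
\end{equation}

\subsection{The surface of the graph of orbits}

Let $S=\Sigma/\langle\nu\rangle$, a closed oriented surface containing $\orb$. It has three kinds of \emph{marked points}: the vertices, the orbifold points, and one point in each face of $\orb$. The orbifold points are the images of the midpoints of the edges lying over $O$. The genus $g$ of $S$ is given by
\begin{equation}\label{eq:genus}
2-2g=|V|+\frac{|O|}2+\sum_f\Bigl(1-\frac{\ell(f)}2\Bigr).
\end{equation}
Let $S^\circ$ be the complement of the marked points. Over $S^\circ$, the map $\Sigma\to S$ is an unramified cover. We consider three functions of an oriented immersed closed curve $\gamma$ in $S^\circ$.
\begin{itemize}
\item The line field $\eta$ descends to $S^\circ$ and gives a winding number $w(\gamma)\in\Z$.
\item The monodromy $c(\gamma)\in\Z/r$ is defined by the rule that a lift of $\gamma$ starting at $x$ ends at $\nu^{c(\gamma)}x$.
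\item The parameter $q$ is a cocycle on $\Gamma$, so it defines a class in $H^1(\Sigma\setminus F;k^\times)$. Let $q(\gamma)$ be the value of this class on the full preimage of $\gamma$.
\end{itemize}
Write the group $\GG=\Z\times\Z/r\times k^\times$ additively, and put
\[
\zeta=(1,0,1)\in\GG,\qquad \Phi(\gamma)=(w(\gamma),c(\gamma),q(\gamma))\in\GG.
\]
These values are easy to compute. For a closed walk $([h_1],n_1,\dots,[h_l],n_l)$ in $\orb$, the number $w$ is given by \eqref{eq:winding}, and
\begin{equation}\label{eq:closedwalk}
\rho^{n_l}\iota\cdots\rho^{n_1}\iota\,(h_1)=\nu^{c(\gamma)}(h_1),\qquad q(\gamma)=\prod_iq_{[h_i]}.
\end{equation}
In particular, two parameters give the same function on curves if and only if they are cohomologous. Let $\partial_x$ be a small counterclockwise circle around the marked point $x$, and put $\delta_x=\Phi(\partial_x)-2\zeta$. For a vertex $v$, an orbifold point $o$ and a face $f$, we obtain
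\begin{equation}\label{eq:delta}
\delta_v=(-2,m(v)^{-1},1),\quad \delta_o=(-1,r/2,1),\quad \delta_f=(\ell(f)-2,c(f),q(f)).
\end{equation}

\begin{definition}\label{def:model}
The \emph{surface model} of a triple consists of $r$, the surface $S$ with its marked points, the multiplicities $m$, and the function $\Phi$. Two models with the same $r$ are \emph{isomorphic} if there is an orientation-preserving diffeomorphism of the punctured surfaces that preserves the kinds of the marked points, the multiplicities and $\Phi$.
\end{definition}

Equivalent triples have isomorphic models. For exceptional algebras the converse also holds.

\begin{lemma}\label{lem:exceptional-model}
If $A(\Gamma,d,q)$ is exceptional, then every triple with an isomorphic model is equivalent to $(\Gamma,d,q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exceptional}, $\rho$ and $\iota$ act on $H/\langle\nu\rangle$ through a quotient of the Klein four group. So $\orb$ is one of five graphs: an orbifold edge, an ordinary edge, two orbifold edges at one vertex, a loop, or a cycle of length two. In each case $g=0$, the function $m$ is constant, there are at most two faces, and the automorphisms permute the faces transitively. Moreover, each of the five graphs is determined by $|V|$, $|O|$ and the perimeters of its faces.

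Hence the two graphs of orbits are isomorphic by a map that preserves multiplicities and face types. Since $g=0$, the circles $\partial_x$ generate $H_1(S^\circ)$, so this map preserves $c$ and $q$. It therefore lifts to an equivalence of triples.
\end{proof}

\subsection{Spines}

\begin{definition}
A \emph{spine} is a graph $\Gamma'\subset\Sigma$ with vertex set $V$, whose edges are pairwise disjoint simple arcs, and such that each component of $\Sigma\setminus\Gamma'$ is a disc containing exactly one point of $F$. A set of arcs is \emph{gradable} if there is $\kappa\colon V\to\Z$ such that $w(\gamma)=\kappa(v)-\kappa(v')$ whenever $\gamma$ belongs to the set and runs from $v$ to $v'$.
\end{definition}

Let $\Gamma'$ be a $\nu$-invariant spine. It is a ribbon graph, and we define
\begin{equation}\label{eq:induced}
d'(v)=\frac{m(v)\val_{\Gamma'}(v)}r,\qquad q'_a=(-1)^{l-1}q_{h_1}\cdots q_{h_l},
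\end{equation}
where $(h_1,n_1,\dots,h_l)$ is the walk of the edge that starts with the half-edge $a$. The rotation $\nu$ moves the half-edges of $\Gamma'$ at $v$ by $d'(v)$ steps. So $(\Gamma',d',q')$ is a triple with Nakayama automorphism $\nu$. We call it the \emph{induced triple}.

\begin{proposition}\label{prop:spines}
A triple has its model isomorphic to that of $(\Gamma,d,q)$ if and only if it is equivalent to the triple induced on a $\nu$-invariant gradable spine of $\Sigma$.
\end{proposition}

\begin{proof}
Let $\Gamma'$ be a $\nu$-invariant spine. The faces of $\Gamma'/\langle\nu\rangle$ in $S$ are discs with one marked point each. So we can identify the surface of $\Gamma'/\langle\nu\rangle$ with $S$, and then the surface of $\Gamma'$ with $\Sigma$, compatibly with $\nu$. This preserves the marked points, $m$ and $c$.

Let $\eta'$ be the line field of $\Gamma'$. It is tangent to the edges of $\Gamma'$, and both $\eta$ and $\eta'$ are radial near $V$. Their difference is thus a class in $H^1(\Sigma\setminus F;\Z)=H^1(\Gamma';\Z)$, represented up to sign by the cocycle $\gamma\mapsto w(\gamma)$ on the edges. Hence $\Gamma'$ is gradable if and only if $\eta$ and $\eta'$ are homotopic on $\Sigma^\circ$. This holds if and only if they are homotopic on $S^\circ$, because passing to a finite cover and removing finitely many points are both injective on $H^1(-;\Z)$. If $\Gamma'$ is gradable, then the signs $(-1)^{l-1}=(-1)^{w(\gamma)}$ in \eqref{eq:induced} form a coboundary. In that case $q$ and $q'$ define the same class on $\Sigma\setminus F$, and the two models are isomorphic.

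Conversely, suppose that the model of $(\Gamma'',d'',q'')$ is isomorphic to that of $(\Gamma,d,q)$. The isomorphism preserves $c$, so it lifts to a $\nu$-equivariant homeomorphism $\Sigma''\to\Sigma$. The images of the edges of $\Gamma''$ are essential and pairwise non-isotopic in $\Sigma^\circ$, since each face contains a point of $F$. Their geodesic representatives therefore form a spine $\Gamma'$ isotopic to the image of $\Gamma''$. As $\nu$ is an isometry, $\Gamma'$ is invariant, and $\Gamma''\cong\Gamma'$ equivariantly. The isomorphism of models preserves $w$, so $\Gamma'$ is gradable by the preceding paragraph. It preserves $m$, so $d''=d'$. Finally, $q''$, $q$ and $q'$ give the same function on closed curves, so $q''$ and $q'$ are cohomologous.
\end{proof}

\section{Tilting complexes and derived equivalences}\label{sec:tilting}

Throughout this section, $A=A(\Gamma,d,q)$.

\subsection{The complete gentle algebra}

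Let $\Lambda=\Lambda_\Gamma$ be the completed path algebra of $Q_\Gamma$ modulo the relations $\alpha_h\alpha_{\iota\rho h}=0$. Its elements are the formal linear combinations of the $e_{\bar h}$ and the $p_{h,n}$. It is finite over $k[[z]]$, where $z=\sum_hp_{h,\val(s(h))}$ is central.

Choose $\varepsilon\colon H\to\{0,1\}$ with $\varepsilon_h+\varepsilon_{\iota h}=1$ as follows. On a $\nu$-orbit that is not an orbifold edge, $\varepsilon$ is constant. On an orbifold edge $\{h,\nu h,\dots,\nu^{r-1}h\}$, it is $0$ on the first $r/2$ elements and $1$ on the others. Put
\[
u_h=(-1)^{\varepsilon_h}\lambda_h^{-1},\qquad \omega=\sum_{h\in H}u_hp_h\in\Lambda.
\]
Then $q_h=-u_{\iota h}/u_h$. The element $\omega$ is not a zero divisor, and $a\omega=\omega\sigma(a)$ for the automorphism
\[
\sigma(e_{\bar h})=e_{\overline{\nu h}},\qquad \sigma(\alpha_h)=\frac{u_{\rho h}}{u_h}\,\alpha_{\nu h}.
\]
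Moreover $A=\Lambda/\omega\Lambda$, the algebra $\Lambda$ is $\omega$-adically complete, and $\sigma$ descends to $A$.

An automorphism acts on complexes of projective modules through the entries of their differentials. With this convention $\omega$ is a natural transformation $\omega_X\colon X\to\sigma X$. Write $\overline X=A\otimes_\Lambda X$. For bounded complexes $X,Y$ of finitely generated projective $\Lambda$-modules, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\Hom^\bullet_\Lambda(\sigma X,Y)\xrightarrow{\ \omega_X\ }\Hom^\bullet_\Lambda(X,Y)\to\Hom^\bullet_A(\overline X,\overline Y)\to0.
\end{equation}

\subsection{Lifting tilting complexes}

\begin{lemma}\label{lem:stable}
Every basic tilting complex $T$ over $A$ satisfies $\sigma T\cong T$.
\end{lemma}

\begin{proof}
A basic tilting complex over a self-injective algebra is isomorphic to its image under the Nakayama functor, by \cite[Theorem~2.1]{AR} or \cite[Theorem~A.4]{Ai}. So $\nu_AT\cong T$. By \eqref{eq:nakayama}, we have $\sigma(a)=\nu_A(\theta(a))$, where $\theta$ multiplies $\alpha_h$ by $(-1)^{\varepsilon_{\rho h}-\varepsilon_h}$. It remains to prove that $\theta T\cong T$.

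We first place $\theta$ in a one-parameter group of automorphisms. Let $M=\prod_vm(v)$. We claim that there is $\beta\colon H\to\Z$ with sum $M$ on every $\nu$-orbit, such that
\[
\beta_{\iota h}-\beta_h=\varepsilon_{\nu h}-\varepsilon_h\qquad\text{for all }h.
\]
Over an ordinary edge of $\orb$ the right-hand side vanishes. There we put $\beta=M$ on both halves of one edge of $\Gamma$, and $\beta=0$ elsewhere. On an orbifold edge, the right-hand side is $1$ at one half-edge $h_1$, is $-1$ at $\iota h_1$, and vanishes elsewhere. In this case $r$ is even, so $M$ is odd. We put $\beta_{h_1}=(M-1)/2$, $\beta_{\iota h_1}=(M+1)/2$, and $\beta=0$ on the rest of the orbit. This proves the claim.

Take $b\colon H\to\Z$ as in Lemma~\ref{lem:rescale}, and set $\deg\alpha_h=\varepsilon_{\rho h}-\varepsilon_h+2b_h$. Then
\[
\deg p_h-\deg p_{\iota h}=2(\varepsilon_{\nu h}-\varepsilon_h)+2(\beta_h-\beta_{\iota h})=0.
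\]
So we have a grading of $A$. It defines automorphisms $\theta_t$ for $t\in k^\times$, with $\theta_{-1}=\theta$.

We finish with the standard rigidity argument (cf.\ \cite{HS}). The complexes $\theta_tT$ are points of the affine scheme of differentials on one graded projective module. At each of them, the tangent space consists of the cycles of degree $1$, and the image of the differential of the orbit map consists of the boundaries. These spaces agree, since $\Hom(\theta_tT,\theta_tT[1])=0$. So each $\theta_tT$ has an open orbit under the automorphism group of the graded module. The preimages of these orbits partition the connected variety $k^\times$ into open sets. Hence there is only one of them, and $\theta T\cong T$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $T=\bigoplus_jT_j$ be a basic tilting complex over $A$, with $T_j$ indecomposable. There are indecomposable complexes $X_j\in\Kb\Lambda$ with $\overline{X_j}\cong T_j$, such that $X=\bigoplus_jX_j$ satisfies:
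\begin{enumerate}
\item $\Hom(X,X[i])=0$ for $i\neq0$;
\item $\sigma X\cong X$;
\item each $X_j$ has infinite-dimensional cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the differential of $T$ has entries in the radical. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:vanish}
\Hom(\sigma^nT,T[i])=0\qquad\text{for all $n$ and all }i\ne0.
\end{equation}
Lift the terms of $T_j$ to projective $\Lambda$-modules, and lift its differential to a map $\partial$ of degree $1$. Suppose that $\partial^2=\omega^nb$ with $n\ge1$. Since $\partial$ commutes with $\partial^2$ and $\omega$ is not a zero divisor, $\overline b$ is a cycle of degree $2$ in $\Hom^\bullet(\sigma^nT_j,T_j)$. By \eqref{eq:vanish}, there is a map $b'$ of degree $1$ with $b\equiv\sigma^n(\partial)b'+b'\partial$ modulo $\omega$. The square of $\partial-\omega^nb'$ is then divisible by $\omega^{n+1}$. In the limit we obtain a complex $X_j$ with $\overline{X_j}=T_j$. It is indecomposable, by Nakayama's lemma.

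Let $f$ be a cycle of degree $i\ne0$ in $\Hom^\bullet(\sigma^nX,X)$. By \eqref{eq:ses} and \eqref{eq:vanish}, it is the sum of a boundary and $\omega f_1$, where $f_1$ is a cycle in $\Hom^\bullet(\sigma^{n+1}X,X)$. Iterating and using completeness, we see that $f$ is a boundary. This proves (1). It also shows that \eqref{eq:ses} induces exact sequences
\[
0\to\Hom(\sigma^{n+1}X,X_j)\to\Hom(\sigma^nX,X_j)\to\Hom(\sigma^nT,T_j)\to0.
\]
So an isomorphism $\sigma T\to T$ lifts to a chain map $\sigma X\to X$, and Nakayama's lemma gives (2). The right-hand terms are nonzero for all $n$, so $\Hom(X,X_j)$ is infinite-dimensional. As $X$ is perfect, this gives (3).
\end{proof}

\subsection{String complexes}

Let $\gamma=(h_1,n_1,\dots,h_l)$ be a walk. Choose integers $k_1,\dots,k_l$ with $k_{i+1}=k_i+\sgn(n_i)$. The \emph{string complex} $X_\gamma$ has $i$-th term $\Lambda e_{\bar h_i}$, placed in degree $k_i$. Its differential has the component $p_{\iota h_i,n_i}$ from term $i$ to term $i+1$ if $n_i>0$, and the component $p_{h_{i+1},-n_i}$ from term $i+1$ to term $i$ if $n_i<0$. Up to shift, $X_\gamma$ depends only on the unoriented arc. We call $k_1$ and $k_l$ its \emph{end degrees}. By \eqref{eq:winding},
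\begin{equation}\label{eq:enddeg}
w(\gamma)=k_1-k_l.
\end{equation}
\emph{Band complexes} are defined in the same way from closed walks with $\sum_i\sgn(n_i)=0$, with each term repeated a fixed number of times and one component twisted by an invertible matrix.

\begin{theorem}\textnormal{(\cite{BD}, \cite[Theorem~2.7]{BDF}; see also \cite[Theorems~1.1 and~1.2]{BT})}\label{thm:strings}
Every indecomposable object of $\Kb\Lambda$ is isomorphic to a string complex or a band complex. Isomorphic string complexes have the same unoriented arc.
\end{theorem}

After inverting $z$, each $\Lambda e_{\bar h}$ splits into two simple modules, one for each half-edge. The differential of a band complex pairs off all these summands isomorphically. Hence band complexes have finite-dimensional cohomology.

The automorphism $\sigma$ sends $p_{h,n}$ to $(u_{\rho^nh}/u_h)\,p_{\nu h,n}$. Define scalars by
\begin{equation}\label{eq:xi}
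\xi_1=1,\qquad \xi_{i+1}u_{h_{i+1}}=\xi_iu_{\iota h_i}.
\end{equation}
Multiplying the $i$-th term by $\xi_i$ gives an isomorphism $\sigma X_\gamma\to X_{\nu\gamma}$, where both complexes have the same degrees $k_i$.

We compute morphisms in the universal cover of $\Sigma^\circ$, the hyperbolic plane, with deck group $\Pi$. The preimage of a spine, completed by its ideal endpoints, is a tree. Indeed, it is connected because every arc is homotopic to a walk in the spine. It has no cycle because every complementary region has an ideal point lying over $F$. Let $\widetilde\Gamma$ be the tree of $\Gamma$. For distinct vertices $x,y$ of $\widetilde\Gamma$, let $xy$ be the geodesic joining them. We write $xy<xz$ if $xz$ is reached from $xy$ by turning counterclockwise around $x$. This orders the edges at each vertex like $\Z$.

Let $\mathcal C$ be the following $k$-linear category. Its objects are the edges of $\widetilde\Gamma$. A basis of morphisms consists of the identities and of one morphism $e\to e'$ whenever $e<e'$ at a common vertex. Two such morphisms at the same vertex compose to the basis morphism, and two at different vertices compose to zero. This is the Galois covering of $\Lambda$ with group $\Pi$. The lifts of the string complexes are complexes $X_{xy}$ over $\mathcal C$, whose terms are the edges of the path from $x$ to $y$. Sorting paths of $\Lambda$ by their lifts gives, compatibly with composition,
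\begin{equation}\label{eq:cover}
\Hom(X_\gamma,X_{\gamma'}[i])=\prod_{t\in\Pi}\Hom(X_{\widetilde\gamma},X_{t\widetilde\gamma'}[i]).
\end{equation}

For a vertex $x$, let $L_x$ be the functor from $\mathcal C$ to vector spaces that sends the edges at $x$ to $k$, the basis morphisms between them to $1$, and all other edges to $0$. The complex $L_x(X_{yz})$ is acyclic if $x\notin\{y,z\}$. The complex $L_x(X_{xy})$ is a single copy of $k$, placed in the end degree at $x$. For a morphism $f\colon X_{xy}\to X_{xz}[i]$, the scalar $L_x(f)$ is thus the coefficient of $f$ between the two end terms.

The next lemma is the case of a disc in the geometric model of \cite{OPS}. We prove it in the appendix.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[(a)]
\item $\Hom^*(X_{xy},X_{xy})=k$.
\item If $xy$ and $zt$ are disjoint and have no common endpoint, then $\Hom^*(X_{xy},X_{zt})=0$.
\item If $xy<xz$, then $\Hom^*(X_{xz},X_{xy})=0$, and $\Hom^*(X_{xy},X_{xz})$ is spanned by a morphism $f$ with $L_x(f)=1$. The cone of $f$ is a shift of $X_{yz}$.
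\item If $xy$ and $zt$ cross, then there is an integer $i$ for which both $\Hom(X_{xy},X_{zt}[i])$ and $\Hom(X_{zt},X_{xy}[1-i])$ are nonzero.
\end{enumerate}
\end{lemma}

We call $f$ in (c) an \emph{angle morphism}. Since $L_x(f)\neq0$, its degree is the difference of the two end degrees at $x$.

\subsection{Endomorphism algebras}

Let $\Gamma'$ be a gradable spine, with function $\kappa$. By \eqref{eq:enddeg}, we can shift the complex $X_\gamma$ of each edge so that its end degree at any endpoint $v$ is $\kappa(v)$. Let $X(\Gamma')$ be the direct sum of these complexes.

\begin{proposition}\label{prop:end}
Let $\Gamma'$ be a $\nu$-invariant gradable spine. Then $\overline{X(\Gamma')}$ is a tilting complex over $A$, and its endomorphism algebra is the algebra $A(\Gamma',d',q')$ of the induced triple.
\end{proposition}

\begin{proof}
Write $X=X(\Gamma')$, and let $\widetilde\Gamma'$ be the tree of $\Gamma'$. Its edges do not cross, and all angle morphisms between them have degree zero. By \eqref{eq:cover} and Lemma~\ref{lem:tree}, we have $\Hom(X,X[i])=0$ for $i\ne0$. Moreover, $\End(X)$ consists of the formal linear combinations of the identities of the summands and of elements $p'_{a,n}$. Here $a$ is a half-edge of $\Gamma'$, $n\ge1$, and $p'_{a,n}$ is the angle morphism from a lift of $a$ to its $n$-th successor in $\widetilde\Gamma'$.

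Two consecutive angle morphisms at $x$ compose to an angle morphism, since $L_x$ is a functor. Two angle morphisms at different ends of an edge compose to zero by Lemma~\ref{lem:tree}(b), since $\widetilde\Gamma'$ is a tree. Thus $\End(X)=\Lambda_{\Gamma'}$.

The automorphism $\nu$ fixes every vertex, so the scalars \eqref{eq:xi} give an isomorphism $\psi\colon\sigma X\to X$. Put $\omega'=\omega_X\psi\in\Lambda_{\Gamma'}$. Consider an edge $\gamma=(h_1,n_1,\dots,h_l)$ of $\Gamma'$, with initial half-edge $a$ at $v$ and terminal half-edge $a^*$. The map $\omega'$ sends the $i$-th term of $X_\gamma$ to the $i$-th term of $X_{\nu\gamma}$ by
\[
\xi_i\,(u_{h_i}p_{h_i}+u_{\iota h_i}p_{\iota h_i}).
\]
Fix a lift $xy$ of $\gamma$. By Lemma~\ref{lem:tree}, the components of $\omega'$ in \eqref{eq:cover} are determined by their images under $L_x$ and $L_y$. The only summand that contributes to $L_x$ is $\xi_1u_{h_1}p_{h_1}$. It belongs to the component with target $\widetilde\nu(xy)$, where $\widetilde\nu$ is the lift of $\nu$ that fixes $x$ and moves the edges of $\widetilde\Gamma$ at $x$ by $d(v)$ steps. Now $\widetilde\nu^{\,r}$ is the $m(v)$-th power of the counterclockwise generator of the stabilizer of $x$ in $\Pi$. Hence $\widetilde\nu$ moves the edges of $\widetilde\Gamma'$ at $x$ by $d'(v)$ steps. The same argument applies at $y$, and we obtain
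\[
\omega'=\sum_au'_a\,p'_{a,d'(a)},\qquad u'_a=\xi_1u_{h_1},\quad u'_{a^*}=\xi_lu_{\iota h_l}.
\]
By \eqref{eq:xi},
\[
-\frac{u'_{a^*}}{u'_a}=-\prod_{i=1}^l\frac{u_{\iota h_i}}{u_{h_i}}=(-1)^{l-1}\prod_{i=1}^lq_{h_i}=q'_a.
\]
So $\omega'$ is not a zero divisor, and $\Lambda_{\Gamma'}/\omega'\Lambda_{\Gamma'}=A(\Gamma',d',q')$. The long exact sequence of \eqref{eq:ses} now shows that $\Hom(\overline X,\overline X[i])=0$ for $i\ne0$, and that $\End(\overline X)\cong A(\Gamma',d',q')$.

Finally, the endpoints of an edge $e$ of $\widetilde\Gamma$ are joined by a path in $\widetilde\Gamma'$. By Lemma~\ref{lem:tree}(c), the object $e$ is obtained from the complexes of the edges of that path by shifts and cones. Pushing down and reducing modulo $\omega$, we see that $\overline X$ generates $\Kb A$.
\end{proof}

\begin{proposition}\label{prop:all}
Every basic tilting complex $T$ over $A$ is isomorphic to $\overline{X(\Gamma')}$ for some $\nu$-invariant gradable spine $\Gamma'$ and some choice of $\kappa$.
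\end{proposition}

\begin{proof}
Let $X=\bigoplus_jX_j$ be as in Proposition~\ref{prop:lift}. By Theorem~\ref{thm:strings} and property (3), each $X_j$ is the string complex of an arc $\gamma_j$. There are $|E|$ summands. Their arcs are distinct, since $T$ is basic and $\Hom(X,X[i])=0$ for $i\neq0$. By property (2), the set of arcs is $\nu$-invariant.

The integers $i$ and $1-i$ are not both zero. So Lemma~\ref{lem:tree}(d) and \eqref{eq:cover} show that no two lifts of the arcs cross. The arcs are therefore simple and pairwise disjoint, and they form a graph $\Gamma'$.

Every $v\in V$ is a vertex of $\Gamma'$. Indeed, the classes of the $T_j$ form a basis of $K_0(\Kb A)=\Z^E$. The linear form that counts the half-edges of an edge at $v$ is nonzero, and it vanishes on the class of a string complex with no end at $v$. Any two ends at $v$ have lifts with a common endpoint, so by Lemma~\ref{lem:tree}(c) they have the same end degree $\kappa(v)$. By \eqref{eq:enddeg}, $\Gamma'$ is gradable.

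It remains to show that $\Gamma'$ is a spine. Remove from $\Sigma$ a thin open neighbourhood of $\Gamma'$ and small open discs around the points of $F$. Since $\Gamma'$ and $\Gamma$ have the same Euler characteristic, the components $R$ of the remaining surface satisfy
\begin{equation}\label{eq:euler}
\sum_R\chi(R)=\chi(\Sigma)-|F|-(|V|-|E|)=0.
\end{equation}
Suppose that some $R$ is not adjacent to any of the removed discs. Then all its boundary curves run along $\Gamma'$. The winding numbers of the edges along such a curve sum to zero, by gradability, and each corner contributes $+1$. By \eqref{eq:PH}, the number of corners is $2\chi(R)$. This number is positive, so $R$ is a disc with two corners. But two geodesics cannot bound an ideal bigon.

Hence each $R$ is adjacent both to $\Gamma'$ and to a removed disc, and $\chi(R)\le0$. By \eqref{eq:euler}, each $R$ is an annulus. So $\Gamma'$ is a spine, and $X=X(\Gamma')$.
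\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:geometric}
Let $A=A(\Gamma,d,q)$ and $A'=A(\Gamma',d',q')$.
\begin{enumerate}
\item If their surface models are isomorphic, then $A$ and $A'$ are derived equivalent.
\item If $A$ is exceptional and derived equivalent to $A'$, then $A\cong A'$.
\item If $A$ is not exceptional and is derived equivalent to $A'$, then their surface models are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:spines}, Proposition~\ref{prop:end} and Lemma~\ref{lem:equiv}.

Suppose that $A$ and $A'$ are derived equivalent. By Propositions~\ref{prop:all}, \ref{prop:end} and~\ref{prop:spines}, we have $A'\cong A(\Gamma'',d'',q'')$ for a triple whose model is isomorphic to that of $(\Gamma,d,q)$. If $A$ is exceptional, then Lemmas~\ref{lem:exceptional-model} and~\ref{lem:equiv} give $A'\cong A$, which proves (2). If $A$ is not exceptional, then neither is $A'$, by (2). Proposition~\ref{prop:uniqueness} then shows that $(\Gamma',d',q')$ is equivalent to $(\Gamma'',d'',q'')$, which proves (3).
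\end{proof}

\section{Complete derived invariants}\label{sec:invariants}

\subsection{Orbits of surface models}\label{subsec:Theta}

We now decide when two models are isomorphic. The function $\Phi$ is the sum of $w\zeta$ and a class in $H^1(S^\circ;\GG)$. Hence the difference of two such functions on the same surface is a cohomology class. Let $\langle-,-\rangle$ be the intersection pairing, and let $T_a$ be the Dehn twist along a simple closed curve $a$. Winding numbers and cohomology classes both satisfy twist linearity \cite{Ch,HJ}. So, with a suitable convention for the direction of twists,
\begin{equation}\label{eq:twist}
\Phi(T_a\gamma)=\Phi(\gamma)+\langle\gamma,a\rangle\Phi(a).
\end{equation}
Also, by \eqref{eq:PH}, the values of $\Phi$ on the boundary curves of a compact subsurface $R\subset S^\circ$ sum to $2\chi(R)\zeta$.

Let $L\subseteq\GG$ be the subgroup generated by the elements $\delta_x$ of \eqref{eq:delta}, together with $4\zeta$ if $g\ge2$. Put $G=\GG/L$.

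\begin{lemma}\label{lem:Theta}
There is a unique function $\Theta\colon H_1(S)\to G$ with the following properties, where $a$ runs over the simple closed curves in $S^\circ$ that do not separate $S$.
\begin{enumerate}
\item If $g\le1$, then $\Theta$ is additive and $\Theta([a])=\Phi(a)$.
\item If $g\ge2$, then $\Theta(x+y)=\Theta(x)+\Theta(y)+2\langle x,y\rangle\zeta$ and $\Theta([a])=\Phi(a)+2\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $[a]$ generate $H_1(S)$, which gives uniqueness. There is nothing more to prove if $g=0$. If $g=1$, choose a translation-invariant vector field on the torus $S$. If $g\ge2$, choose a vector field with a single zero, of index $2-2g$, located at a marked point. Let $w_0$ be the winding number with respect to this field; its values are even. The class $\Phi-w_0\zeta$ takes the value $\delta_x$ or $\delta_x+(4-4g)\zeta$ on $\partial_x$. Modulo $L$, it therefore descends to a homomorphism $\xi\colon H_1(S)\to G$.

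For $g=1$ we have $w_0(a)=0$, and we take $\Theta=\xi$. For $g\ge2$, Johnson's theorem \cite{Jo} gives a function $\mathfrak q_0\colon H_1(S;\Z/2)\to\Z/2$ with
\[
\mathfrak q_0(x+y)=\mathfrak q_0(x)+\mathfrak q_0(y)+\langle x,y\rangle,\qquad \mathfrak q_0([a])=w_0(a)/2+1.
\]
We take $\Theta=\xi+2\mathfrak q_0\zeta$.
\end{proof}

The cycles of $\orb$ without repeated vertices give simple closed curves that generate $H_1(S)$. So $\Theta$ can be read off from the graph by \eqref{eq:winding} and \eqref{eq:closedwalk}.

\begin{theorem}\label{thm:general}
Let $A=A(\Gamma,d,q)$ and $A'=A(\Gamma',d',q')$, and suppose that $A$ is not exceptional. Then $A$ and $A'$ are derived equivalent if and only if the following conditions hold:
\begin{enumerate}
\item $r=r'$, $|O|=|O'|$, and the multisets of multiplicities coincide;
\item the multisets of face types $(\ell(f),c(f),q(f))$ coincide;
\item there is an isomorphism $H_1(S')\to H_1(S)$ that preserves the intersection pairing and identifies $\Theta'$ with $\Theta$.
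\end{enumerate}
\end{theorem}

By \eqref{eq:genus} and \eqref{eq:delta}, conditions (1) and (2) imply $g=g'$ and $G=G'$, so (3) makes sense. It is empty if $g=0$.

\begin{proof}
By Theorem~\ref{thm:geometric}, we must show that (1)--(3) hold if and only if the models are isomorphic. An isomorphism of models gives (1) and (2) by \eqref{eq:delta}, and it gives (3) by the uniqueness in Lemma~\ref{lem:Theta}.

Conversely, assume (1)--(3). The isomorphism in (3) is induced by an orientation-preserving diffeomorphism \cite[Theorem~6.4]{FM}. After an isotopy, this diffeomorphism matches the marked points, respecting their kinds, multiplicities and types. We may thus assume that $S=S'$, $\Theta=\Theta'$, and $\delta_x=\delta'_x$ for all $x$. The class $\Phi'-\Phi$ vanishes on every $\partial_x$, so it is a homomorphism $H_1(S)\to\GG$. It takes values in $L$, since $\Theta=\Theta'$. It is therefore a finite sum of homomorphisms $\pm\langle-,a\rangle\delta$. Here $a$ is a non-separating simple closed curve, and either $\delta=\delta_x$ for some $x$, or $g\ge2$ and $\delta=4\zeta$.

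Given $a$ and $\delta$, we choose a simple closed curve $a'$ that is disjoint from $a$ and homologous to it in $S$. If $\delta=\delta_x$, we let $a$ and $a'$ bound an annulus whose only marked point is $x$. If $\delta=4\zeta$, we let them bound a subsurface of genus one without marked points. In both cases the boundary formula gives $\Phi(a)-\Phi(a')=\pm\delta$. By \eqref{eq:twist}, the diffeomorphisms $(T_aT_{a'}^{-1})^{\pm1}$ change $\Phi$ by $\pm\langle-,a\rangle\delta$. They fix the marked points and preserve the elements $\delta_x$, so the argument can be repeated. A product of these diffeomorphisms takes $\Phi$ to $\Phi'$.
\end{proof}

Together with Proposition~\ref{prop:existence} and Theorem~\ref{thm:geometric}, this proves Theorem~\ref{thm:intro1}.

\subsection{Biserial FBGAs}\label{subsec:FBGA}

Now let $q=1$. Fix a vertex $v_0$ and put $m_0=m(v_0)$. If $(\Gamma,d)$ is admissible, define
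\[
N=\gcd\bigl(\,2r,\ \ 2m(v)-2m_0,\ \ \ell(f)-2+2m_0c(f)\,\bigr),
\]
where $v$ runs over the vertices and $f$ over the faces of $\orb$. If $(\Gamma,d)$ is non-admissible, define $N=1$. For a closed curve $\gamma$ in $S^\circ$, put
\[
\widetilde w(\gamma)=w(\gamma)+2m_0c(\gamma)\in\Z/N.
\]
Neither $N$ nor $\widetilde w$ depends on $v_0$. Define $\mathfrak a$ by \eqref{eq:a}. The following proof shows that $\mathfrak a$ does not depend on the chosen curves.

\begin{theorem}\label{thm:FBGA}
Let $A=A(\Gamma,d,1)$ and $A'=A(\Gamma',d',1)$, and suppose that $A$ is not exceptional. Then $A$ and $A'$ are derived equivalent if and only if conditions \textup{(1)--(4)} of Theorem~\ref{thm:intro2} hold.
\end{theorem}

\begin{proof}
The function $\Phi$ and the group $L$ lie in $\Z\times\Z/r$. The quotient of this group by $\delta_{v_0}$ has order $2r$, and the map $(w,c)\mapsto w+2m_0c$ identifies it with $\Z/2r$. This map sends
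\[
\zeta\mapsto1,\quad \delta_v\mapsto2m(v)^{-1}(m_0-m(v)),\quad \delta_f\mapsto\ell(f)-2+2m_0c(f),\quad \delta_o\mapsto m_0r-1.
\]
If there is an orbifold edge, then $r$ is even and $m_0r-1$ is a unit modulo $2r$. So in all cases $\Theta$ takes values in $\Z/N$ if $g\le1$, and in $\Z/\gcd(N,4)$ if $g\ge2$. Under this identification $\Phi$ becomes $\widetilde w$.

If $\Gamma$ is bipartite, then it is admissible and all perimeters are even, so $N$ is even. If $N$ is even, then the reduction of $\Theta$ modulo $2$ is additive, and it sends a closed walk to the parity of its length. Thus $\Gamma$ is bipartite if and only if $N$ is even and all values of $\Theta$ are even. By Theorem~\ref{thm:general}, it remains to show that this property and $\mathfrak a$ classify the $\mathrm{Sp}_{2g}(\Z)$-orbit of $\Theta$. This is trivial for $g=0$.

If $g=1$, then $\Theta$ is a homomorphism $\Z^2\to\Z/N$. By the Euclidean algorithm, its $\mathrm{SL}_2(\Z)$-orbit is determined by its image. The image is generated by $\mathfrak a$.

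Let $g\ge2$. If $N$ is odd, then $\Theta=0$. If $N\equiv2\pmod4$, then $\Theta$ is a linear form modulo $2$, and the nonzero forms make up one orbit. If $4\mid N$ and $\Gamma$ is bipartite, then $\Theta/2$ is a quadratic form on $H_1(S;\Z/2)$ with Arf invariant $\mathfrak a$. Such forms are classified by this invariant, and $\mathrm{Sp}_{2g}(\Z)\to\mathrm{Sp}_{2g}(\Z/2)$ is surjective.

Finally, suppose that $4\mid N$ and $\Gamma$ is not bipartite. Choose a symplectic basis, with $\langle a_i,b_i\rangle=1$, such that $\Theta(a_1)$ is odd and the values on all other basis vectors are even. For $i\ge2$, consider the symplectic changes of basis
\[
(a_i,b_1)\mapsto(a_i+2a_1,\,b_1-2b_i),\qquad (b_i,b_1)\mapsto(b_i+2a_1,\,b_1+2a_i),
\]
together with $b_1\mapsto b_1+2a_1$. They add $2$ to $\Theta(a_i)$, to $\Theta(b_i)$ and to $\Theta(b_1)$ respectively, and they leave the other values unchanged. Replacing $(a_1,b_1)$ by $(-a_1,-b_1)$ if necessary, we reach a basis with $\Theta(a_1)=1$ and all other values zero. So there is just one orbit in this case.
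\end{proof}

\subsection{Applications}

We first measure how far conditions (1)--(3) of Theorem~\ref{thm:intro2} are from being complete.

\begin{corollary}\label{cor:count}
Let $A=A(\Gamma,d,1)$ be non-exceptional. Consider the biserial FBGAs that satisfy conditions \textup{(1)--(3)} of Theorem~\ref{thm:intro2} together with $A$. The number of derived equivalence classes among them is:
\begin{enumerate}[(a)]
\item the number of even divisors of $N$, if $g=1$ and $\Gamma$ is bipartite;
\item the number of odd divisors of $N$, if $g=1$ and $\Gamma$ is not bipartite;
\item two, if $g\ge2$, $4\mid N$ and $\Gamma$ is bipartite;
\item one, in all other cases.
\end{enumerate}
If $A$ is non-admissible, then conditions \textup{(1)} and \textup{(2)} alone determine its derived equivalence class.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:FBGA} and its proof give the upper bounds. They also give the last assertion, since $N=1$ in the non-admissible case.

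For the lower bounds, add to $c$ any class in $H^1(S;\Z/r)$, and take the preimage of $\orb$ in the resulting cyclic branched cover. The monodromy around each vertex $v$ is still $m(v)^{-1}$. So this preimage is connected, and with the same degrees $d$ it is a biserial FBG whose Nakayama automorphism is the deck transformation. It satisfies (1)--(3). In this way we can change the values $\widetilde w(a_i)$ and $\widetilde w(b_i)$ independently by arbitrary multiples of $2$ in $\Z/N$. This realizes all the listed values of $\mathfrak a$.
\end{proof}

\begin{example}[Example~\ref{exa:intro} revisited]\label{exa:family}
Let $n=2g+1$ with $g\ge1$, and let $r\ge1$. Choose $\mathbf c=(c_j)_{j\in\Z/n}$ with $c_j\in\Z/r$ and $\sum_jc_j=0$. Put $H=\Z/nr\times\{+,-\}$, let $\iota$ change the sign, and define
\[
\rho(i,+)=(i+1,+),\qquad \rho(i,-)=(i+1+nc_i,-),\qquad d=n.
\]
This is an admissible bipartite biserial FBG with two vertices of multiplicity $1$, and $\nu(i,\pm)=(i+n,\pm)$. Let $B(\mathbf c)$ be its biserial FBGA. The graph of orbits has genus $g$ and a single face, with $\ell(f)=2n$. The circles $\partial_x$ sum to zero in homology, so $c(f)=-2$. Hence $N=\gcd(2r,4g-4)$, and conditions (1)--(3) of Theorem~\ref{thm:intro2} hold for any two choices of $\mathbf c$.

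Let $\gamma_j$ be the simple closed curve given by the closed walk
\[
\bigl([(j,+)],\,1,\,[(j+1,-)],\,-1\bigr).
\]
By \eqref{eq:winding} and \eqref{eq:closedwalk}, we have $w(\gamma_j)=0$ and $c(\gamma_j)=c_j$. So $\widetilde w(\gamma_j)=2c_j$. The curves $\gamma_0,\dots,\gamma_{2g-1}$ form a basis of $H_1(S)$. Consecutive ones have intersection number $\pm1$, and the other pairs have intersection number $0$.
\begin{enumerate}
\item For $g=1$ we get $\mathfrak a=2\gcd(r,c_0,c_1)$. The derived equivalence classes of the algebras $B(\mathbf c)$ thus correspond to the divisors of $r$. For $r=2$, the algebras of Example~\ref{exa:intro} are $B(0,0,0)$ and $B(1,1,0)$, with $\mathfrak a=4$ and $\mathfrak a=2$.
\item For $g=r=2$, the quadratic form $\Theta/2$ takes the value $c_j+1$ on $\gamma_j$. A symplectic basis modulo $2$ is $\gamma_0,\gamma_1,\gamma_0+\gamma_2,\gamma_3$. Hence
\[
\mathfrak a=(c_0+1)(c_1+1)+(c_0+c_2)(c_3+1).
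\]
So $B(0,0,0,0,0)$ and $B(1,0,1,0,0)$ are not derived equivalent.
\end{enumerate}
Both pairs are counterexamples to \cite[Conjecture~1.4]{X3}, in every characteristic.
\end{example}

\begin{example}\label{exa:parameters}
In Example~\ref{exa:family}, take $g=r=1$ and allow parameters. We obtain weakly symmetric algebras of dimension $18$, with arrows $\alpha_i,\beta_i\colon i\to i+1$ for $i\in\Z/3$. The relations are $\alpha\beta=\beta\alpha=0$, and $\alpha^3=q_i\beta^3$ at the vertex $i$. Here $q(f)=1$ and $G=\Z/2\times k^\times$, and
\[
\Theta(\gamma_0)=(0,q_0/q_1),\qquad \Theta(\gamma_1)=(0,q_1/q_2).
\]
By Theorem~\ref{thm:general}, the derived equivalence classes are the orbits of the pairs $(q_0/q_1,\,q_1/q_2)\in(k^\times)^2$ under the action
\[
(x,y)\mapsto(x^ay^b,\,x^cy^d),\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\Z).
\]
By Proposition~\ref{prop:uniqueness}, each isomorphism class contains only finitely many pairs. So if $x$ is not a root of unity, then the pairs $(x,x^n)$ with $n\in\Z$ give infinitely many non-isomorphic algebras that are all derived equivalent.
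\end{example}

\appendix
\section{Morphisms in the universal cover}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Choose a finite subtree $\mathcal T$ of $\widetilde\Gamma$ that contains the paths in question. Let $\mathcal C_{\mathcal T}$ be the full subcategory of $\mathcal C$ on its edges. Number the vertices of $\mathcal T$ by $0,\dots,n$, counterclockwise along the circle at infinity. Then $ij<ij'$ means that $j$ precedes $j'$ in the sequence $i+1,\dots,n,0,\dots,i-1$.

Let $\mathcal D$ be the bounded derived category of a linearly oriented quiver of type $A_n$. For $i<j$, let $M_{ij}=M_{ji}$ be the interval module supported on $\{i+1,\dots,j\}$. We choose the orientation so that there are non-split exact sequences
\[
0\to M_{ij}\to M_{il}\to M_{jl}\to0\qquad(i<j<l).
\]
For $i<j$ and $i'<j'$, the following spaces have dimension at most one, and
\begin{align*}
\Hom(M_{ij},M_{i'j'})\ne0&\iff i\le i'<j\le j',\\
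\Ext^1(M_{i'j'},M_{ij})\ne0&\iff i<i'\le j<j'.
\end{align*}
In terms of geodesics, these facts say that the objects $M_{xy}$ satisfy all the assertions of Lemma~\ref{lem:tree}, apart from the one involving $L_x$. Moreover, if $xy<xz<xt$, then the composite of nonzero morphisms $M_{xy}\to M_{xz}\to M_{xt}$, suitably shifted, is nonzero. Indeed, the cone of the first morphism is a shift of $M_{yz}$, and $\Hom^*(M_{yz},M_{xt})=0$ by (b).

Consider the quiver whose vertices are the edges of $\mathcal T$, with an arrow from each edge to its successor at each common vertex. This quiver is a tree. So we can choose shifts $M_e[n_e]$ such that the nonzero morphisms along the arrows have degree zero. Composites of these morphisms at one vertex of $\mathcal T$ are nonzero, as we have just seen. Composites at different vertices vanish by (b). Hence the objects $M_e[n_e]$ span a category isomorphic to $\mathcal C_{\mathcal T}$, and there are no morphisms of nonzero degree between them. They generate $\mathcal D$, by the statement on cones in (c) and the connectedness of $\mathcal T$. By \cite{Ric1}, there is a triangle equivalence from the bounded homotopy category of $\mathcal C_{\mathcal T}$ to $\mathcal D$ that sends $e$ to $M_e[n_e]$.

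We show by induction on the length of the path that this equivalence sends $X_{xy}$ to a shift of $M_{xy}$. Let $z\ne x$ be the vertex preceding $y$ on the path. Up to shift, $X_{xy}$ is the cone of a morphism, in one direction or the other, between $X_{xz}$ and $X_{zy}$. This morphism is nonzero, because its image under $L_z$ is nonzero. So the claim follows from (c) for the objects $M_{xz}$ and $M_{zy}$.

This proves all assertions except the one involving $L_x$. Let $xy<xz$, and let $f\colon X_{xy}\to X_{xz}[i]$ be nonzero. Its cone is a shift of $X_{yz}$, and $L_x(X_{yz})$ is acyclic. Hence $L_x(f)\ne0$, and we can rescale $f$ so that $L_x(f)=1$.
\end{proof}

\end{document}
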